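\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Out}{\mathcal O}
\newcommand{\In}{\mathcal I}
\newcommand{\toP}{\xrightarrow{P}}

\begin{document}

\title{Giant strongly connected components of inhomogeneous random digraphs with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
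\maketitle

\begin{abstract}
We determine the giant strongly connected components of a random digraph with i.i.d.\ vertex types and an arbitrary measurable kernel $\kappa$, without assuming continuity, integrability or irreducibility. A giant exists if and only if some truncation $\kappa\wedge M$ has spectral radius larger than one. For irreducible kernels its size is given by the \emph{smallest} nonzero solutions of the survival equations. The formula stated in the literature uses the largest solutions. We show that it is correct for square-integrable kernels but can fail in $L^p$ for every $p<2$, where the phase transition can be discontinuous. For arc probabilities that converge to an integrable kernel only in the cut metric, we find the exact set of possible limits of the fraction of vertices in the largest component.
\end{abstract}

\section{Introduction}

Links between web pages, citations and transmissions of a disease all have a direction, and the networks they form have very uneven degrees. A standard model for such networks gives each vertex a type and inserts each arc independently, with a probability determined by a kernel $\kappa$ evaluated at the types of its endpoints. The first question about the connectivity of this model is whether some strongly connected component contains a positive fraction of the vertices, and if so, what that fraction is.

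For undirected graphs the answer is due to Bollob\'as, Janson and Riordan \cite{BJR}. For an irreducible kernel the fraction is the survival probability of a multi-type branching process, and this remains true when the edge probabilities converge only in the cut metric \cite{BJRcut}. For digraphs, Karp \cite{Karp} and {\L}uczak \cite{Luczak} treated the homogeneous case. Bloznelis, G\"otze and Jaworski \cite{BGJ} treated finitely many types, where, for an irreducible kernel, the fraction is the probability $\rho(\kappa)$ that an inbound and an outbound branching process both survive. They stated the same formula without proof for general irreducible kernels. This general formula is the main theorem of Cao and Olvera-Cravioto \cite[Theorem~3.9]{CO}, who also give one necessary and one sufficient spectral condition for a giant, and leave open an exact criterion \cite[Remark~3.10]{CO}. More recently, van der Hofstad and Pandey \cite{HP} showed that the two-sided survival probability is an upper bound for every locally convergent sequence of digraphs. They characterized equality by a connectivity condition that has to be checked in each model.

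We show that the formula $\rho(\kappa)$ is false in the generality of \cite[Section~3]{BGJ} and \cite[Theorem~3.9]{CO}, and we find what replaces it. When the kernel is not symmetric, a branching process can survive by drifting towards rarer and rarer types, and such survival need not produce a large component. For i.i.d.\ types only the lines of descent along which $\kappa$ stays bounded matter. This gives a law of large numbers and an exact threshold for \emph{every} kernel (Theorem~\ref{T.iid}). For general sequences, including those of \cite{CO}, the kernel need not determine the size of the giant, and we identify all its possible limits (Theorem~\ref{T.limits}). It follows that the formula of \cite{CO} is valid for irreducible kernels that are square-integrable or of rank one, even under cut convergence (Corollary~\ref{C.L2}).

The distinction between the two kinds of survival is well known for branching processes with countably many types, as local versus global survival \cite{Zucca,HLN}. Our threshold parameter is the analogue of Vere-Jones' convergence norm of an infinite matrix \cite[Chapter~6]{Seneta}, and a continuum of fixed points was found for a class of such processes in \cite{BH}. On the graph side we follow Karp in looking at vertices whose in- and out-components are both large. We control these components by an entropy count and a vertex-removal (cavity) argument, and do not use the finite-type theorem of \cite{BGJ}.

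Section~\ref{S.model} defines the models, Section~\ref{S.results} states the results, and Section~\ref{S.proofs} contains the proofs.

\section{The Model}\label{S.model}

Let $\cS$ be a separable metric space with a Borel probability measure $\mu$. A \emph{kernel} is any measurable function $\kappa:\cS^2\to[0,\infty)$. Let $P_n=(p_{ij})$ be an $n\times n$ matrix, possibly random, with entries in $[0,1]$ and zero diagonal. Given $P_n$, the digraph $G(P_n)$ on $V_n=\{1,\dots,n\}$ contains each arc $(i,j)$ independently with probability $p_{ij}$. ``Component'' always means strongly connected component, and $\cC_j(G)$ is the size of the $j$th largest one. We write whp for ``with probability tending to one''.

We relate $P_n$ to a kernel in two ways. The first puts no condition on $\kappa$.

\begin{defn}\label{D.sampled}
Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$, and let $\kappa_n\le\kappa\wedge n$ be kernels with $\kappa_n\to\kappa$ a.e. The \emph{sampled digraph} $G_n(\kappa)$ is $G(P_n)$ with $p_{ij}=\kappa_n(X_i,X_j)/n$ for $i\ne j$.
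\end{defn}

This includes the usual arc probabilities $(\kappa/n)\wedge1$, $\kappa/(n+\kappa)$ and $1-e^{-\kappa/n}$.

The second way asks very little of $P_n$. Give $\hat\cS=\cS\times[0,1]$ the product of $\mu$ and Lebesgue measure, again denoted by $\mu$, and regard $\kappa$ as a kernel on $\hat\cS$. An \emph{overlay} is a partition of $\hat\cS$ into cells $I_1,\dots,I_n$ of measure $1/n$. It turns $P_n$ into the kernel $W_n$ equal to $np_{ij}$ on $I_i\times I_j$. As in \cite{BJRcut}, set
\[
\|W\|_\square=\sup_{|f|,|g|\le1}\Big|\iint f(x)W(x,y)g(y)\,\mu(dx)\mu(dy)\Big|,\qquad
\delta_\square(P_n,\kappa)=\inf_{\text{overlays}}\|W_n-\kappa\|_\square .
\]

\begin{assum}\label{A.cut}
The kernel $\kappa$ is integrable and $\delta_\square(P_n,\kappa)\toP0$.
\end{assum}

\begin{example}\label{E.models}
The following models satisfy Assumption~\ref{A.cut}.
\begin{enumerate}
\item Sampled digraphs with an integrable kernel.
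\item The model of \cite[Assumption~3.1]{CO}. Here $np_{ij}=\big(\kappa(X_i,X_j)(1+\varphi_n(X_i,X_j))\big)\wedge n$, the empirical law of the types converges weakly in probability to $\mu$, the kernel is a.e.\ continuous, $n^{-1}E\sum p_{ij}\to\iint\kappa<\infty$, and $\varphi_n\to0$. We understand the last condition as it is used in the proofs there: $\varphi_n(X_I,X_J)\toP0$ for independent uniform vertices $I,J$.
\end{enumerate}
To see this, let $\sigma$ be a \emph{step kernel}, that is, one that is constant on products of the parts (steps) of a finite partition of $\cS$. Take the steps to be $\mu$-continuity sets; such kernels approximate $\kappa$ arbitrarily well in $L^1$. In both models $(np_{IJ},\sigma(X_I,X_J))$ converges in law to $(\kappa,\sigma)$ under $\mu\times\mu$, with convergence of the means. Hence $E|np_{IJ}-\sigma(X_I,X_J)|\to\|\kappa-\sigma\|_1$. Finally, the matrix $(\sigma(X_i,X_j)/n)$ tends to $\sigma$ in $\delta_\square$, because the proportion of vertices in each step converges to its measure.
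\end{example}

\section{Main Results}\label{S.results}

\subsection{Branching processes and fixed points}

As in \cite{CO}, the sign $+$ refers to the inbound direction and $-$ to the outbound one. For $f\ge0$ let
\[
T_\kappa^+f(x)=\int\kappa(y,x)f(y)\,\mu(dy),\qquad T_\kappa^-f(x)=\int\kappa(x,y)f(y)\,\mu(dy),\qquad \Phi_\pm f=1-e^{-T_\kappa^\pm f}.
\]
The maps $\Phi_\pm$ act on the set $\cF$ of measurable functions with values in $[0,1]$. Functions and sets are identified when they agree a.e.

In the tree $\cT^+(\kappa;x)$ the root has type $x$, and the children of a particle of type $z$ form a Poisson process with intensity $\kappa(y,z)\mu(dy)$. In $\cT^-(\kappa;x)$ the intensity is $\kappa(z,y)\mu(dy)$. For integrable $\kappa$, the survival probability $\rho_\pm(\kappa;\cdot)=\lim_k\Phi_\pm^k1$ is the largest fixed point of $\Phi_\pm$, and
\[
\rho(\kappa)=\int\rho_+(\kappa;x)\rho_-(\kappa;x)\,\mu(dx).
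\]
When the adjoint operators $T_\kappa^\pm$ are bounded on $L^2(\mu)$, write $r(\kappa)$ for their common spectral radius. For an arbitrary kernel define the increasing limits
\[
r_*(\kappa)=\lim_{M\to\infty}r(\kappa\wedge M),\qquad \theta_\pm(\kappa;x)=\lim_{M\to\infty}\rho_\pm(\kappa\wedge M;x),
\]
and put
\[
\theta(\kappa)=\int\theta_+(\kappa;x)\theta_-(\kappa;x)\,\mu(dx).
\]

\begin{defn}
The kernel $\kappa$ is \emph{irreducible on} a set $K$ of positive measure if, whenever $A\subseteq K$ and $\kappa=0$ a.e.\ on $A\times(K\setminus A)$, one of $A$ and $K\setminus A$ is null. It is \emph{irreducible} if this holds for $K=\cS$. A \emph{class} is a maximal set on which $\kappa$ is irreducible. For a class $K$ we write $\kappa_K=\kappa1_{K\times K}$.
\end{defn}

The classes are disjoint (Lemma~\ref{L.classes}), so the numbers $\theta(\kappa_K)$ sum to at most one. Let $\zeta_1(\kappa)\ge\zeta_2(\kappa)\ge\cdots$ be these numbers in decreasing order, padded with zeros. For irreducible $\kappa$ we have $\zeta_1=\theta(\kappa)$ and $\zeta_2=0$.

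\subsection{The phase transition for independent types}

\begin{theo}\label{T.iid}
For every kernel $\kappa$ and every $j\ge1$,
\[
\frac{\cC_j(G_n(\kappa))}{n}\toP\zeta_j(\kappa),\qquad\text{and}\qquad \zeta_1(\kappa)>0\iff r_*(\kappa)>1 .
\]
If $\kappa$ is irreducible, then $r_*(\kappa)\le1$ if and only if $T_\kappa^-f\le f$ for some $f$ with $0<f<\infty$ a.e. If $\kappa$ is irreducible and $r_*(\kappa)>1$, then $\theta_\pm(\kappa;\cdot)$ is the smallest nonzero fixed point of $\Phi_\pm$.
\end{theo}

\subsection{The possible limits for general sequences}

Under Assumption~\ref{A.cut} all the fixed points play a role. Define
\[
\cL(\kappa)=\Big\{\int f_+f_-\,d\mu:\ f_\pm\in\cF,\ \Phi_+f_+=f_+,\ \Phi_-f_-=f_-\Big\}\cap[\zeta_1(\kappa),1].
\]

\begin{theo}\label{T.limits}
Let $\kappa$ be any integrable kernel.
\begin{enumerate}
\item Under Assumption~\ref{A.cut}, the distance from $\cC_1(G(P_n))/n$ to $\cL(\kappa)$ tends to zero in probability.
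\item For every $\ell\in\cL(\kappa)$ there are deterministic matrices $P_n$ satisfying Assumption~\ref{A.cut} for which $\cC_1(G(P_n))/n\toP\ell$.
\item The set $\cL(\kappa)$ is compact, with minimum $\zeta_1(\kappa)$ and maximum $\rho(\kappa)$. If $\kappa$ is irreducible, then $\cL(\kappa)=[\theta(\kappa),\rho(\kappa)]$.
\end{enumerate}
\end{theo}

Thus the kernel determines the size of the giant exactly when $\zeta_1(\kappa)=\rho(\kappa)$. The next result gives two classes of kernels for which it does.

\begin{cor}\label{C.L2}
Suppose that Assumption~\ref{A.cut} holds.
\begin{enumerate}
\item If $\kappa$ is irreducible, and is square-integrable or of the form $\kappa_-(x)\kappa_+(y)$, then $\theta(\kappa)=\rho(\kappa)$, $\cC_1(G(P_n))/n\toP\rho(\kappa)$ and $\cC_2(G(P_n))/n\toP0$.
\item If $\kappa$ is square-integrable, reducible or not, then $r_*(\kappa)=r(\kappa)$. There is a component of linear size whp if $r(\kappa)>1$, and $\cC_1(G(P_n))/n\toP0$ if $r(\kappa)\le1$.
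\end{enumerate}
\end{cor}

\subsection{A discontinuous phase transition}

The exponent $2$ in Corollary~\ref{C.L2} cannot be lowered. Take $\cS=\mathbb Z$ with masses $\mu_k=\frac35\,4^{-|k|}$, fix $a>2$, and let
\begin{equation}\label{eq:drift}
\kappa(k,k+1)=\frac{a}{\sqrt{\mu_k\mu_{k+1}}},\qquad \kappa(k+1,k)=\frac{1}{4a\sqrt{\mu_k\mu_{k+1}}},
\end{equation}
with $\kappa=0$ elsewhere. This kernel is continuous, irreducible, and in $L^p$ for all $p<2$. For each $c>0$, the sampled digraph with arc probabilities $(c\kappa/n)\wedge1$ satisfies all the hypotheses of \cite[Theorem~3.9]{CO}, with $\varphi_n=0$. Let $\beta>0$ be the survival probability of a Galton--Watson process with Poisson$(a/2)$ offspring.

\begin{prop}\label{P.drift}
For the kernel \eqref{eq:drift} the following hold.
\begin{enumerate}
\item $r_*(c\kappa)=c$ and $r(c\kappa)=c(a+\frac1{4a})$, while $\rho(c\kappa)>0$ for all $c>2/a$.
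\item $\cC_1(G_n(c\kappa))/n$ converges in probability to $0$ if $c\le1$, and to $\rho(c\kappa)\ge\beta^2$ if $c>1$.
\item If $\kappa'$ equals $\kappa$ except that $\kappa'(0,0)=2/\mu_0$, then $0<\theta(\kappa')<\rho(\kappa')$.
\end{enumerate}
\end{prop}

Since $\beta\to1$ as $a\to\infty$, the jump at $c=1$ can be arbitrarily close to one. At $c=1$, the choice $\varphi_n=0$ gives no giant, whereas constants $\varphi_n$ decreasing slowly enough to zero give one. So no formula in terms of $\kappa$ and $\mu$ alone can cover the whole model of \cite{CO}. Part (c) shows that $\rho$ can also be the wrong size when a giant exists.

\begin{remark}
The counterexample can be checked by hand for $2/a<c<1$. A closed walk of length $l$ in $\mathbb Z$ has equally many steps in each direction, so the expected number of rooted cycles with that sequence of types is at most $(c/2)^l$. At most $2^l$ such walks start at $k$. Hence, for each $k$, the expected number of vertices of type $k$ that lie on cycles is at most $1/(1-c)$. It follows that $\cC_1/n\toP0$, although $\rho(c\kappa)>0$. The step of \cite{CO} that fails is Lemma~4.16(c), where an increasing and a decreasing limit are interchanged to conclude that $\kappa_m\uparrow\kappa$ implies $\rho(\kappa_m)\uparrow\rho(\kappa)$.
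\end{remark}

\section{Proofs}\label{S.proofs}

We first study the fixed points and then the reachable sets of the digraph. The results of Section~\ref{S.results} are then proved in the order in which they were stated.

\subsection{Classes and fixed points}

Decompositions like the following one are known for positive operators; see \cite{HS} for bounded kernels.

\begin{lemma}\label{L.classes}
There is a measurable $\tau:\cS\to[0,1]$ such that $\kappa(x,y)=0$ for a.e.\ $(x,y)$ with $\tau(y)<\tau(x)$, and the classes are the level sets of $\tau$ of positive measure. Moreover $r_*(\kappa)=\sup_Kr_*(\kappa_K)$, where $\sup\varnothing=0$.
\end{lemma}

\begin{proof}
Call $A$ \emph{absorbing} if $\kappa=0$ a.e.\ on $A\times A^c$. Choose a sequence $(A_m)_{m\ge1}$ that is dense among the absorbing sets for the distance $\mu(A\triangle B)$, and let $\tau=\sum_m3^{-m}1_{A_m}$. The first property is immediate.

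A level set $K=\{\tau=s\}$ of positive measure is not split by any $A_m$, and hence not by any absorbing set. If $A\subseteq K$ and $\kappa=0$ a.e.\ on $A\times(K\setminus A)$, then $A\cup\{\tau>s\}$ is absorbing, so $A$ or $K\setminus A$ is null. Conversely, a set on which $\kappa$ is irreducible is not split by any $A_m$, so it lies in a level set.

Given $\epsilon>0$, cut $[0,1]$ into finitely many intervals, each of which is a single point or has a $\tau$-preimage of measure at most $\epsilon$. Call the preimages \emph{$\epsilon$-blocks}. The operator $T^-_{\kappa\wedge M}$ is triangular with respect to the blocks, so its spectral radius is the largest of those of the diagonal blocks. A diagonal block that is not a class has norm at most $M\epsilon$. Let $\epsilon\downarrow0$ and then $M\to\infty$.
\end{proof}

For $w\in\cF$, mark each particle of $\cT^\pm(\kappa;x)$ independently, with probability $w(y)$ if its type is $y$. Let $h^w_\pm(x)$ be the probability that some particle is marked, and put
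\[
\Phi^w_\pm f=1-(1-w)e^{-T_\kappa^\pm f}.
\]
Then $(\Phi^w_\pm)^k0$ is the probability of a mark in generations $0,\dots,k-1$. Hence $h_\pm^w=\lim_k(\Phi^w_\pm)^k0$ is a fixed point of $\Phi^w_\pm$, and it is the smallest $f\in\cF$ with $\Phi_\pm^wf\le f$. If $w$ is bounded below by a positive constant, then $h_\pm^w\ge\rho_\pm$.

In the next lemma the sign is fixed and omitted, and ``positive'' means positive a.e.\ on $K$ and zero off $K$.

\begin{lemma}\label{L.fixed}
Suppose that $\kappa$ is irreducible on $K$ and vanishes off $K\times K$. Write $\theta$ and $\rho$ for the functions $\theta_\pm(\kappa;\cdot)$ and $\rho_\pm(\kappa;\cdot)$.
\begin{enumerate}
\item Let $u\in\cF$ be positive with $\Phi u\le u$, and let $t>1$. There is a positive $w\in\cF$ with $\theta\le h^w\le tu$. In particular $\theta\le u$. If $u$ is bounded away from zero, so is $w$.
\item We have $r_*(\kappa)\le1$ if and only if $Tf\le f$ for some positive finite $f$. In that case $\theta=0$. Otherwise $\theta$ is positive and is the smallest nonzero fixed point of $\Phi$. In both cases $h^{w_m}\to\theta$ a.e.\ for some positive $w_m\in\cF$.
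\item If $\kappa$ is square-integrable, or integrable and of rank one, then $\theta=\rho$. Hence $\Phi$ has no fixed points other than $0$ and $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transposing $\kappa$ preserves the hypotheses and $r_*$, so we take $T=T_\kappa^-$. We first show that under the hypotheses of (c),
\begin{equation}\label{eq:marked}
h^w\ge\rho\qquad\text{for every positive }w .
\end{equation}
If $\kappa\in L^2$, let $D=\{x\in K:w(x)<\gamma\}$ with $\gamma>0$ so small that $\|\kappa1_{D\times D}\|_2<1$. The survival probability $g$ for the kernel $\kappa1_{D\times D}$ satisfies $g\le T_{\kappa1_{D\times D}}g$, so $g=0$. An infinite locally finite tree has an infinite line of descent, and a.s.\ no such line eventually stays in $D$. So an infinite tree has infinitely many particles with $w\ge\gamma$, and one of them is marked. If $\kappa$ has rank one, the types of the non-root particles, in breadth-first order, are drawn from an i.i.d.\ sequence, and the same conclusion follows.

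(a) Define $w$ by $1-w=(1-tu)/(1-u)^t$ where $tu<1$, and $w=1$ elsewhere. This is a continuous function of $u$, positive for $u>0$ by Bernoulli's inequality. For $v=(tu)\wedge1$ we have $e^{-Tv}\ge(e^{-Tu})^t\ge(1-u)^t$. Thus $\Phi^wv\le v$ and $h^w\le tu$. Since $h^w$ increases with the kernel, \eqref{eq:marked} for $\kappa\wedge M$ gives $h^w\ge\theta$.

(b) Suppose $Tf\le f$ with $f$ positive and finite. Then $u=(\epsilon f)\wedge1$ satisfies $\Phi u\le u$. Letting $\epsilon\downarrow0$ in (a) gives $\theta=0$ and the functions $w_m$.

Suppose $r_*(\kappa)>1$, so that $r=r(\kappa\wedge M)>1$ for some $M$. By the Krein--Rutman theorem, the compact positive operator $T_{\kappa\wedge M}$ has a nonnegative eigenfunction $\psi$ with eigenvalue $r$, and $\psi$ is bounded. For small $\epsilon$ we have $1-e^{-\epsilon r\psi}\ge\epsilon\psi$, so $\theta\ge\rho_-(\kappa\wedge M;\cdot)\ge\epsilon\psi$. By monotone convergence $\theta$ is a fixed point. Every nonzero fixed point $u$ is positive, because $\kappa=0$ a.e.\ on $\{u=0\}\times\{u>0\}$. Part (a) now shows that $\theta$ is the smallest one, and with $u=\theta$ and $t\downarrow1$ it provides the $w_m$.

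It remains to construct $f$ when $r_*(\kappa)\le1$. We may assume $\kappa\ne0$. For $M\in\mathbb N$, let $f_M$ be a multiple of $\sum_{k\ge0}(1+1/M)^{-k}T_{\kappa\wedge M}^k1_K\in L^2$ for which $1$ is a median on $K$. Then
\[
T_{\kappa\wedge M}f_M\le(1+1/M)f_M .
\]
Take a subsequence along which $f_M\wedge1$ converges weakly in $L^2$, to $g$ say, and let $f=\liminf f_M$ along it. Fatou's lemma gives $Tf\le f$. We also have $f\ge T_{\kappa\wedge1}g$. This function is nonzero, since $\int g\ge\mu(K)/2$ and, by irreducibility, $T^+_{\kappa\wedge1}1>0$ a.e.\ on $K$. On the other hand, $f\le1$ on the set of points of $K$ where $f_M\le1$ infinitely often, which has measure at least $\mu(K)/2$. Finally, $Tf\le f$ forces $\kappa=0$ a.e.\ on $\{f=0\}\times\{f>0\}$ and on $\{f<\infty\}\times\{f=\infty\}$. By irreducibility, $0<f<\infty$ a.e.\ on $K$.

(c) By \eqref{eq:marked} and (b), $\theta\le\rho\le h^{w_m}\to\theta$.
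\end{proof}

\subsection{Reachable sets}\label{SS.reach}

Throughout this subsection Assumption~\ref{A.cut} holds. By passing to subsequences and conditioning on the matrices, we may take $P_n$ to be deterministic. Fix overlays with $\|W_n-\kappa\|_\square\to0$ and identify each vertex with its cell, so that vertex sets become subsets of $\hat\cS$. We let $\cF$ consist of functions on $\hat\cS$. This creates no new fixed points, since $T_\kappa^\pm f$ does not depend on the second coordinate. Let $\omega(s)$ be the supremum of the integrals of $\kappa$ over sets of measure at most $s$, so that $\omega(s)\to0$ as $s\downarrow0$.

\begin{lemma}\label{L.basic}
\begin{enumerate}
\item $\cF$ is weakly compact in $L^2$. For constant $\delta\in[0,1)$, the maps $\Phi^\delta_\pm$ are continuous from the weak topology of $\cF$ to $L^1$.
\item If $Q\subseteq V_n^2$ is a disjoint union of $m$ product sets, then
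\[
\frac1n\sum_{(i,j)\in Q}p_{ij}\le m\|W_n-\kappa\|_\square+\omega(|Q|/n^2).
\]
In particular, any $o(n)$ rows or columns of $P_n$ have total sum $o(n)$.
\item Uniformly over $A\subseteq V_n$ and subsets $A^v\subseteq A$, the $L^1$ distance between $v\mapsto\prod_{i\in A^v}(1-p_{iv})$ and $\exp(-T^+_\kappa1_A)$ is at most $n^{-1}\sum_v\sum_{i\in A\setminus A^v}p_{iv}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\cF$ is bounded, closed and convex. The continuity in (a) is clear for a step kernel $\sigma$, and $\|T^\pm_\kappa f-T^\pm_\sigma f\|_1\le\|\kappa-\sigma\|_1$ on $\cF$. Part (b) follows from the definition of the cut norm.

For (c), split the columns into $m$ groups of size at most $\lceil n/m\rceil$, and pair each row with a group that contains its largest entry. By (b), $\sum_i\max_jp_{ij}\le(\omega(2/m)+o(1))n$ for every $m$. So all but $o(n)$ rows have largest entry $o(1)$, and (b) gives $\sum p_{ij}^2=o(n)$. Now use $|1-p-e^{-p}|\le p^2$, and note that $v\mapsto\sum_{i\in A}p_{iv}$ is the function $T^+_{W_n}1_A$, which is within $\|W_n-\kappa\|_\square$ of $T^+_\kappa1_A$ in $L^1$.
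\end{proof}

Let $N_+(A)$ be the set of vertices with an in-neighbor in $A$, and $N_-(A)$ the set of those with an out-neighbor in $A$. Let $\Out(u)$ be the set of vertices reachable from $u$, and $\In(u)$ the set of those from which $u$ is reachable, both including $u$. Then
\begin{equation}\label{eq:closure}
\Out(u)=N_+(\Out(u))\cup\{u\},\qquad \In(u)=N_-(\In(u))\cup\{u\}.
\end{equation}
The next lemma shows that all approximate solutions of such equations resemble fixed points.

\begin{lemma}\label{L.entropy}
Fix a sign, $\delta\in[0,1)$ and $\eta>0$. Let $Z$ contain each vertex with probability $\delta$, independently of everything else. There is $\epsilon>0$ such that the following holds whp. For every $A\subseteq V_n$ with $|A\triangle(N_\pm(A)\cup Z)|\le\epsilon n$, there is a fixed point $f$ of $\Phi^\delta_\pm$ with
\[
\Big|\frac{|A|}n-\int f\,d\mu\Big|<\eta\qquad\text{and}\qquad\|\Phi^\delta_\pm1_A-f\|_1<\eta .
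\]
\end{lemma}

\begin{proof}
By symmetry take the sign $+$. Write $\Phi=\Phi_+^\delta$ and $\Gamma(A)=N_+(A)\cup Z$. The functions $g\in\cF$ that satisfy the conclusion in place of $1_A$ form a weakly open set containing all the fixed points. Its complement is compact. So there are $\eta'>0$ and finitely many functions $\psi$ with $|\psi|\le1$ such that every $g$ in the complement has $|\int\psi(g-\Phi g)|>\eta'$ for one of them. Fix such a $\psi$, and call $A$ \emph{bad} if $|\int\psi(1_A-\Phi1_A)|>\eta'$. It suffices to show that, for small $\epsilon$, whp no bad $A$ has $|A\triangle\Gamma(A)|\le\epsilon n$.

For a fixed $A$, the events $\{v\in\Gamma(A)\}$ are independent. Let $q^A_v$ be their probabilities. By Lemma~\ref{L.basic}, $\sup_A\|q^A-\Phi1_A\|_1\to0$ and $\Phi(\cF)$ is compact in $L^1$. So for large $n$ the sets $A$ fall into at most $L=L(\epsilon)$ groups, and in each group all the $q^A$ are within $L^1$ distance $\epsilon$ of one vector $q\in[0,1]^n$.

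Fix a group and put $\gamma=\sqrt\epsilon$. Let $\Xi$ be a random set containing each $v$ independently with probability $\tilde q_v=(q_v+\gamma)/(1+2\gamma)$. For $A$ in the group, both $q_v^A/\tilde q_v$ and $(1-q^A_v)/(1-\tilde q_v)$ are at most $(1+2\gamma)(1+|q_v^A-q_v|/\gamma)$. Therefore
\[
P(\Gamma(A)=U)\le e^{3\gamma n}P(\Xi=U)\qquad\text{for all }U\subseteq V_n .
\]
If $A$ is bad and $|A\triangle U|\le\epsilon n$, then $|\int\psi(1_U-\tilde q)|\ge\eta'-2\epsilon-\gamma-o(1)>\eta'/2$, provided $\epsilon$ is small. Each $U$ is within distance $\epsilon n$ of at most $e^{H(\epsilon)n}$ sets $A$, where $H$ is the binary entropy function. Summing over the groups and using Hoeffding's inequality for $\int\psi1_\Xi$, we get
\[
\sum_{A\text{ bad}}P\big(|A\triangle\Gamma(A)|\le\epsilon n\big)\le 2L\exp\big\{n\big(3\gamma+H(\epsilon)-\eta'^2/2\big)\big\}.
\]
This tends to zero when $\epsilon$ is small enough.
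\end{proof}

The component of $u$ is $\Out(u)\cap\In(u)$, so we also need to know how reachable sets intersect. Define
\[
\Psi(A,B)=\frac{|A\cap B|}n-\int(\Phi_+1_A)(\Phi_-1_B)\,d\mu .
\]

\begin{lemma}\label{L.product}
We have $\max_{u,u'\in V_n}E\big[\Psi(\Out(u),\In(u'))^2\big]\to0$.
\end{lemma}

\begin{proof}
Take any sequence of pairs $u,u'$, and write $A=\Out(u)$, $B=\In(u')$. Sums over $v$ will exclude $u$ and $u'$. Let $A^v$ and $B^v$ be the corresponding sets in the digraph $G-v$ with $v$ deleted, and put $D_v=A\setminus A^v$.

\emph{Step 1: most $D_v$ are small.} Let $\chi_v$ be the indicator that $v$ has no in-neighbor, and $\pi_v=E\chi_v$. When $\chi_v=1$ we have $A=A^v$, and $A^v$ is independent of $\chi_v$. So $\mathrm{Cov}(|A|,\chi_v)=-\pi_vE|D_v|$. The $\chi_v$ are independent, and the Cauchy--Schwarz inequality gives
\[
\sum_v\pi_vE|D_v|=-\mathrm{Cov}\Big(|A|,\sum_v\chi_v\Big)\le n^{3/2}.
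\]
By Lemma~\ref{L.basic}(c), $v\mapsto\pi_v$ converges in $L^1$ to $\exp(-T_\kappa^+1)$, which is positive a.e. Hence
\begin{equation}\label{eq:smallD}
n^{-2}\sum_vE|D_v|\to0 .
\end{equation}

\emph{Step 2: little mass goes from $D_v$ to $v$.} The set $D_v$ is empty if $v\notin A$. Otherwise it consists of the vertices $z\in A$ such that every path from $u$ to $z$ contains $v$. These are $v$ and its descendants in a rooted tree on $A$, the dominator tree \cite{LT}. List $A$ in depth-first order of this tree, followed by the remaining vertices. Each nonempty $D_v$ is then an interval starting at $v$.

Cut the list into at most $m$ consecutive intervals $J_s$ of length $\lceil n/m\rceil$, the last possibly shorter. If $|D_v|\le n/m$, then $D_v\times\{v\}\subseteq\bigcup_s(J_s\cup J_{s+1})\times J_s$. By \eqref{eq:smallD}, only $o_P(n)$ vertices have $|D_v|>n/m$. Lemma~\ref{L.basic}(b) gives
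\[
n^{-1}\sum_v\sum_{i\in D_v}p_{iv}\le\omega(3/m)+o_P(1).
\]
As $m$ is arbitrary, Lemma~\ref{L.basic}(c) shows that the function $\alpha^+_v=1-\prod_{i\in A^v}(1-p_{iv})$ satisfies $\|\alpha^+-\Phi_+1_A\|_1\toP0$. By symmetry, \eqref{eq:smallD} holds for $B\setminus B^v$, and $\alpha^-_v=1-\prod_{j\in B^v}(1-p_{vj})$ satisfies $\|\alpha^--\Phi_-1_B\|_1\toP0$.

\emph{Step 3: the second moment.} We have $v\in A\cap B$ exactly when $v$ has an in-neighbor in $A^v$ and an out-neighbor in $B^v$. So $Y_v=1(v\in A\cap B)-\alpha_v^+\alpha_v^-$ has conditional mean zero given $G-v$. By Step~2, $\Psi(A,B)-n^{-1}\sum_vY_v\toP0$. All these variables are bounded, so
\[
E\big[\Psi(A,B)^2\big]=\frac1n\sum_vE\big[\big(\Psi(A,B)-\Psi(A^v,B^v)\big)Y_v\big]+o(1).
\]
With $d_v=(|A\setminus A^v|+|B\setminus B^v|)/n$ we have $|\Psi(A,B)-\Psi(A^v,B^v)|\le d_v+2\omega(d_v)$. The right-hand side of the display therefore tends to zero by Step~1.
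\end{proof}

We can now treat kernels that have no intermediate fixed points.

\begin{prop}\label{P.two}
Suppose that Assumption~\ref{A.cut} holds, that $\rho(\kappa)>0$, and that for both signs the only fixed points of $\Phi_\pm$ are $0$ and $\rho_\pm$. Then $\cC_1(G(P_n))/n\toP\rho(\kappa)$ and $\cC_2(G(P_n))/n\toP0$.
\end{prop}

\begin{proof}
Let $a_\pm=\int\rho_\pm\,d\mu>0$, and define
\[
B_-=\{u:|\Out(u)|\ge a_+n/2\},\qquad B_+=\{u:|\In(u)|\ge a_-n/2\}.
\]

\emph{Step 1: $B_\pm$ have linear size.} Apply Lemma~\ref{L.entropy} twice, with the sign $+$ and $\eta=a_+/4$. With $\delta=0$ it gives some $\epsilon_0<1$, and with $\delta=\epsilon_0/2$ it gives some $\epsilon_1$. Let $Z$ be the random set of the second application. Whp both conclusions hold and $|Z|\le\epsilon_0n$.

List $Z\setminus B_-$ as $z_1,\dots,z_m$, and let $R_s=\Out(z_1)\cup\dots\cup\Out(z_s)$. By \eqref{eq:closure}, $|R_s\triangle N_+(R_s)|\le|Z|$. So each $|R_s|/n$ is below $a_+/4$ or above $3a_+/4$. This sequence starts at zero and has increments smaller than $a_+/2$, so $|R_m|<a_+n/4$.

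On the other hand, $R_m\triangle(N_+(R_m)\cup Z)\subseteq B_-$, and every fixed point of $\Phi_+^\delta$ is at least $h_+^\delta\ge\rho_+$. If $|B_-|\le\epsilon_1n$, the second application would give $|R_m|>3a_+n/4$. Hence $|B_-|>\epsilon_1n$ whp. The same argument applies to $B_+$.

\emph{Step 2: $B_+\cap B_-$ is the giant.} Every subsequence has a further subsequence along which the following hold almost surely:
\begin{itemize}
\item $\liminf|B_\pm|/n>0$, and the number of arcs is $O(n)$;
\item for $\delta=0$, both signs and each $\eta\in\{1,\frac12,\frac13,\dots\}$, the conclusion of Lemma~\ref{L.entropy} holds for all large $n$;
\item $n^{-2}\sum_{u,u'}|\Psi(\Out(u),\In(u'))|\to0$.
\end{itemize}
Fix such an outcome. Call a sequence of sets $A_n$ \emph{$\pm$-stable} if $|A_n\triangle N_\pm(A_n)|=o(n)$. If in addition $\liminf|A_n|/n>0$, then $|A_n|/n\to a_\pm$ and $\Phi_\pm1_{A_n}\to\rho_\pm$ in $L^1$. The union of two such sequences of the same sign is another one, so any two of them differ by $o(n)$ vertices.

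Every sequence $\Out(u_n)$ is $+$-stable, so $\max_{u\notin B_-}|\Out(u)|=o(n)$. The vertices of $B_-$ with no out-neighbor in $B_-$ therefore have out-degrees tending uniformly to infinity, and there are only $o(n)$ of them. Since $N_-(B_-)\subseteq B_-$, the sets $B_-$ are $-$-stable. Likewise $\max_{u\notin B_+}|\In(u)|=o(n)$, and the sets $B_+$ are $+$-stable. Consequently
\begin{equation}\label{eq:same}
\max_{u\in B_-}|\Out(u)\triangle B_+|=o(n),\qquad\max_{u'\in B_+}|\In(u')\triangle B_-|=o(n).
\end{equation}
A positive fraction of all pairs $(u,u')$ lie in $B_-\times B_+$, so we can choose such pairs with $\Psi(\Out(u),\In(u'))\to0$. By \eqref{eq:same}, this gives $|B_+\cap B_-|/n\to\rho(\kappa)>0$. Using \eqref{eq:same} again, for large $n$ the sets $\Out(u)$ and $\In(u')$ intersect for \emph{all} $u\in B_-$ and $u'\in B_+$. Since $B_+\cap B_-$ is a union of components, it is a single component. Every other component has size $o(n)$.
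\end{proof}

\subsection{Independent types}

The upper bound in Theorem~\ref{T.iid} uses marks. Given the types, let each vertex $v$ receive a $+$ mark with probability $w_+(X_v)$ and a $-$ mark with probability $w_-(X_v)$, all independently of each other and of the arcs. Let $R_+$ be the set of vertices reachable from a vertex with a $+$ mark, and $R_-$ the set of vertices from which a vertex with a $-$ mark is reachable.

\begin{lemma}\label{L.marks}
Let $\kappa$ be any kernel, let $w_\pm:\cS\to[0,1]$ be measurable, and write $h_\pm=h_\pm^{w_\pm}$. Then $|R_+\cap R_-|/n\toP\int h_+h_-\,d\mu$ in $G_n(\kappa)$.
\end{lemma}

\begin{proof}
For each $n$, construct the marked digraph on the vertex set $\mathbb N$, with arc probabilities $\kappa_n(X_i,X_j)/n$. Let $R_\pm(m)$ be the two sets computed in its restriction to $V_m$. They increase with $m$, and $R_\pm=R_\pm(n)$.

Let $R^{M,k}_\pm(m)\subseteq R_\pm(m)$ be obtained by using only paths with fewer than $k$ arcs, in a subgraph with arc probabilities $(\kappa_n\wedge M)/n$. Let $h_\pm^{M,k}=(\Phi_\pm^{w_\pm})^k0$, computed for the kernel $\kappa\wedge M$. By monotone convergence, $h^{M,k}_\pm\uparrow h_\pm$ as $M,k\to\infty$.

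Take $m\sim n$ and explore the in- and out-neighborhoods of two given vertices to depth $k$ in this subgraph, revealing types only on discovery. While boundedly many vertices have been found, the remaining types are conditionally i.i.d.\ with density $1+O(1/n)$ with respect to $\mu$, and an additional arc between discovered vertices has probability $O(1/n)$. The new neighbors of each vertex thus form a binomial point process that converges in total variation to the Poisson offspring process. So the two marked explorations converge to independent pairs of trees, and Chebyshev's inequality gives
\begin{equation}\label{eq:local}
\frac{|R_\pm^{M,k}(m)|}n\toP\int h_\pm^{M,k}\,d\mu,\qquad\frac{|R_+^{M,k}(m)\cap R_-^{M,k}(m)|}n\toP\int h_+^{M,k}h_-^{M,k}\,d\mu .
\end{equation}

Now let $N$ be an independent Poisson$(n)$ variable, so that $X_1,\dots,X_N$ form a Poisson process with intensity $n\mu$. Add a vertex of type $x$ and explore outwards from it. At every step the undiscovered vertices form, conditionally, a Poisson process with intensity at most $n\mu$. The new out-neighbors of a vertex of type $z$ are therefore Poisson with intensity at most $\kappa(z,y)\mu(dy)$, and the whole exploration embeds in $\cT^-(\kappa;x)$. The same holds inwards. By the Mecke formula,
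\[
E|R_\pm(N)|\le n\int h_\pm\,d\mu .
\]
Since $N\ge n-n^{2/3}$ whp, \eqref{eq:local} gives $|R_\pm(N)|/n\ge\int h_\pm-o_P(1)$. The two bounds together imply $|R_\pm(N)|/n\toP\int h_\pm$. For $b>\int h_\pm$, monotonicity and the independence of $N$ yield
\[
P(|R_\pm(n)|>bn)\,P(N\ge n)\le P(|R_\pm(N)|>bn)\to0,
\]
while $P(N\ge n)\to1/2$. Hence $|R_\pm(n)\setminus R_\pm^{M,k}(n)|/n\le\int(h_\pm-h_\pm^{M,k})+o_P(1)$. The lemma follows from the second limit in \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.iid}]
Fix a class $K$. Keeping only the arcs between vertices with types in $K$ gives a sampled digraph $G_n(\kappa_K)$. It contains a sampled digraph with kernel $\kappa_K\wedge M$. If $\rho(\kappa_K\wedge M)>0$, Proposition~\ref{P.two} applies to the latter, by Example~\ref{E.models}(a) and Lemma~\ref{L.fixed}(c). Letting $M\to\infty$, we obtain
\[
\cC_1(G_n(\kappa_K))/n\ge\theta(\kappa_K)-o_P(1).
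\]

Next fix $\epsilon>0$ and functions $w_\pm$ that are positive on $K$. For small $\gamma>0$, whp at most $\epsilon n/2$ vertices have a type in $K$ at which $w_+\wedge w_-<\gamma$. There are at most $1/\epsilon$ components of $G_n(\kappa_K)$ with at least $\epsilon n$ vertices, so whp each of them carries marks of both signs and is contained in $R_+\cap R_-$. By Lemma~\ref{L.marks}, with $w_\pm$ chosen from the sequences in Lemma~\ref{L.fixed}(b), their total size is at most $(\theta(\kappa_K)+o_P(1))n$. Therefore
\[
\cC_1(G_n(\kappa_K))/n\toP\theta(\kappa_K),\qquad\cC_2(G_n(\kappa_K))/n\toP0 .
\]

By Lemma~\ref{L.classes}, almost surely $\tau$ does not decrease along any arc of $G_n(\kappa)$, so it is constant on components. Almost surely no two vertices have types in the same null level set. Every component with more than one vertex is thus a component of some $G_n(\kappa_K)$. Finitely many classes cover the union of all classes up to a set of arbitrarily small measure, and the convergence of $\cC_j/n$ follows. The remaining statements follow from Lemma~\ref{L.fixed}(b) and the identity $r_*(\kappa)=\sup_Kr_*(\kappa_K)$.
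\end{proof}

\subsection{The set of possible limits}

Truncating the entries of $nP_n$ need not preserve cut convergence. The following lemma is a substitute.

\begin{lemma}\label{L.thin}
If $\delta_\square(P_n,\kappa)\to0$ and $\kappa'\le\kappa$ are integrable kernels, then there are matrices $0\le P_n'\le P_n$ with $\delta_\square(P'_n,\kappa')\to0$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Choose a step kernel $g\le1$, with $m$ steps, such that $\|g\kappa-\kappa'\|_1\le\epsilon$. Put $\eta=\epsilon/m^2$, and choose a step kernel $\sigma$ on a finer partition with $\|\kappa-\sigma\|_1<\eta$. For large $n$ there is an overlay with $\|W_n-\sigma\|_\square\le\eta$.

Let $\sigma_1$ be obtained by averaging $\sigma$ over products of cells. Averaging contracts the cut norm, so $\|W_n-\sigma_1\|_\square\le\eta$. Sort the cells into a bounded number of groups according to the approximate proportions in which they meet the steps of $\sigma$. Let $\sigma_2$ be obtained by averaging $\sigma$ over products of groups. If the sorting is fine enough, then $|\sigma_1-\sigma_2|\le\eta$. Hence $\|W_n-\sigma_2\|_\square\le2\eta$ and $\|\sigma_2-\sigma\|_\square\le3\eta$.

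Now cut the union of each group into new cells of measure $1/n$, assigned to the same vertices, so that all but boundedly many cells lie within a single step of $\sigma$. Let $W_n^*$ be the kernel of $P_n$ in this overlay. Since $\sigma_2$ is constant on products of groups, $\|W_n^*-\sigma_2\|_\square=\|W_n-\sigma_2\|_\square$. Thus $\|W_n^*-\kappa\|_\square\le6\eta$, and $\|gW_n^*-g\kappa\|_\square\le6m^2\eta=6\epsilon$.

Let $p'_{ij}=0$ if the cell of $i$ or of $j$ is exceptional, and otherwise let $p'_{ij}$ be $p_{ij}$ times the value of $g$ on the two cells. By Lemma~\ref{L.basic}(b), $\delta_\square(P_n',\kappa')\le7\epsilon+o(1)$. Let $\epsilon\downarrow0$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.limits}]
Let $\cL_0$ be the set of all values $\int f_+f_-$ over pairs of fixed points, so that $\cL(\kappa)=\cL_0\cap[\zeta_1,1]$. By Lemma~\ref{L.basic}(a), the fixed points of $\Phi_\pm$ form a weakly compact set that equals its own image, so it is compact in $L^1$. Hence $\cL_0$ is compact. It contains $0$, and its maximum is $\rho(\kappa)\ge\zeta_1$.

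(a) We may take $P_n$ deterministic. Apply Lemma~\ref{L.thin} with $\kappa'=\kappa_K\wedge M$ and, if $\rho(\kappa')>0$, apply Proposition~\ref{P.two} to the subgraph $G(P_n')$. Taking the supremum over $K$ and $M$ gives $\cC_1(G(P_n))/n\ge\zeta_1-o_P(1)$.

Let $\eta>0$. By Lemma~\ref{L.product}, whp all but at most $\eta n$ vertices $u$ satisfy $|\Psi(\Out(u),\In(u))|\le\eta$. By Lemma~\ref{L.entropy} and \eqref{eq:closure}, whp $\Phi_+1_{\Out(u)}$ and $\Phi_-1_{\In(u)}$ are within $\eta$ of fixed points for every $u$. So the relative size of each component with more than $\eta n$ vertices is within $3\eta$ of $\cL_0$. The other relative sizes are within $\eta$ of $0\in\cL_0$. Together with the lower bound and compactness, this proves (a).

(b) Let $\ell=\int f_+f_-\ge\zeta_1$, with $f_\pm$ fixed points. Fix $s\in(0,1)$ and put
\[
w_\pm=1-\exp\{-(1-s)T_\kappa^\pm f_\pm\}.
\]
For the kernel $s\kappa$, the map $\Phi_\pm^{w_\pm}$ sends $g$ to $1-\exp\{-T_\kappa^\pm((1-s)f_\pm+sg)\}$, so it fixes $f_\pm$. By induction and the concavity of $1-e^{-x}$, its $k$th iterate at $0$ is at least $(1-s^k)f_\pm$. Hence $h^{w_\pm}_\pm=f_\pm$ for the kernel $s\kappa$.

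Take $G_n(s\kappa)$ with these marks. Add one vertex, with an arc to every vertex having a $+$ mark and an arc from every vertex having a $-$ mark. Given the types, the arcs are still independent. The component of the new vertex consists of itself and $R_+\cap R_-$, and by Lemma~\ref{L.marks} it has $(\ell+o_P(1))n$ vertices. Every other component is a component of $G_n(s\kappa)$, and by Theorem~\ref{T.iid} it has at most $(\zeta_1(\kappa)+o_P(1))n$ vertices. So $\cC_1/n\toP\ell$.

Since $\int w_\pm\le(1-s)\|\kappa\|_1$, the matrix of this digraph is at cut distance at most $3(1-s)\|\kappa\|_1+o_P(1)$ from $\kappa$. Let $s=s_n\uparrow1$ slowly. For each $n$, fix a realization of the types for which this distance and the conditional mean of $|\cC_1/n-\ell|$ are both $o(1)$. This gives the required deterministic matrices.

(c) Part (a) for $G_n(\kappa)$ and Theorem~\ref{T.iid} show that $\zeta_1\in\cL(\kappa)$. It remains to show that every $\ell$ with $\theta(\kappa)<\ell<\rho(\kappa)$ lies in $\cL_0$.

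For a constant $\gamma\in(0,\sqrt\ell)$ and $M\in[0,\infty]$, let $g_\pm^{\gamma,M}$ be the function $h_\pm^\gamma$ for the kernel $\kappa\wedge M$. It is within $(1-\gamma)^k$ of the $k$th iterate $(\Phi^\gamma_\pm)^k0$, so it is continuous in $M$ as an element of $L^1$. The integral $\int g_+^{\gamma,M}g_-^{\gamma,M}$ increases from $\gamma^2$ at $M=0$ to at least $\rho(\kappa)$ at $M=\infty$, and so equals $\ell$ at some $M_\gamma$. For fixed finite $M$ it tends to $\rho(\kappa\wedge M)\le\theta(\kappa)<\ell$ as $\gamma\downarrow0$. Therefore $M_\gamma\to\infty$, and $g_\pm=g_\pm^{\gamma,M_\gamma}$ satisfies
\[
\|g_\pm-\Phi_\pm g_\pm\|_1\le\gamma+\|\kappa-\kappa\wedge M_\gamma\|_1\to0 .
\]
Take a sequence $\gamma\downarrow0$ along which $g_\pm$ converges weakly, to $f_\pm$ say. By Lemma~\ref{L.basic}(a), $g_\pm\to\Phi_\pm f_\pm$ in $L^1$. So $f_\pm$ are fixed points and $\int f_+f_-=\ell$.
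\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.L2}]
Part (a) follows from Lemma~\ref{L.fixed}(c), together with Proposition~\ref{P.two} if $\rho(\kappa)>0$ and Theorem~\ref{T.limits} if $\rho(\kappa)=0$.

For (b), $T^-_{\kappa\wedge M}\to T^-_\kappa$ in norm and the spectral radius is continuous at compact operators, so $r_*(\kappa)=r(\kappa)$. If $r(\kappa)>1$, then $\zeta_1>0$ and Theorem~\ref{T.limits} applies. If $r(\kappa)\le1$, take the $\epsilon$-blocks from the proof of Lemma~\ref{L.classes}, with $\epsilon$ so small that $\|\kappa1_{D\times D}\|_2<1$ for every block $D$ that is not a class. Since $\tau$ is monotone along lines of descent, an infinite line eventually stays in one block. The process restricted to a block dies out: on a class by Lemma~\ref{L.fixed}(b,c), and on any other block as in the proof of \eqref{eq:marked}. So $\rho(\kappa)=0$, and Theorem~\ref{T.limits} finishes the proof.
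\end{proof}

\subsection{The discontinuous transition}

\begin{proof}[Proof of Proposition~\ref{P.drift}]
(a) The isometry $f\mapsto(\sqrt{\mu_k}f(k))_k$ from $L^2(\mu)$ to $\ell^2(\mathbb Z)$ carries $T_\kappa^-$ to the operator $g\mapsto ag(\cdot+1)+\frac1{4a}g(\cdot-1)$, whose spectral radius is $a+\frac1{4a}$. Its restriction to $L$ consecutive integers is a tridiagonal matrix with spectral radius $\cos\frac\pi{L+1}$, so $r_*(\kappa)\ge1$. The function $f(k)=2^{|k|}(2a)^{-k}$ satisfies $T^-_\kappa f=f$, so $r_*(\kappa)\le1$ by Lemma~\ref{L.fixed}(b). Both radii scale linearly in $c$.

For the kernel $c\kappa$, a particle of type $k$ has a Poisson number of children of type $k+1$ in $\cT^-$, and of type $k-1$ in $\cT^+$, with mean at least $ca/2$. So $\rho(c\kappa)>0$ for $c>2/a$, and $\rho_\pm(c\kappa;\cdot)\ge\beta$ for $c\ge1$.

(b) By Theorem~\ref{T.iid}, we only need to show that $\theta_\pm=\rho_\pm$ when $c>1$. Choose $L$ with $c\cos\frac\pi{L+1}>1$. The processes restricted to $\{k,\dots,k+L-1\}$ are irreducible and supercritical, and their mean matrices take finitely many values as $k$ varies. Hence $\inf_k\theta_\pm(c\kappa;k)>0$. Lemma~\ref{L.fixed}(a) with $u=\theta_\pm$ gives a function $w$ bounded away from zero, so that $\rho_\pm\le h^w_\pm\le t\theta_\pm$. Let $t\downarrow1$.

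(c) We have $r_*(\kappa')\ge2$, so $\theta_\pm(\kappa';\cdot)$ are positive. With $f$ as in (a), the function $u=f\wedge1$ has $u(0)=1$, and so satisfies $\Phi_-u\le u$ for the kernel $\kappa'$. By Lemma~\ref{L.fixed}(a), $\theta_-(\kappa';k)\le a^{-k}$ for $k\ge0$, whereas $\rho_-(\kappa';k)\ge\beta$. Therefore $0<\theta(\kappa')<\rho(\kappa')$.
\end{proof}

\end{document}
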